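\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Pb}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Nor}{\mathcal N}
\newcommand{\db}{\mathrm{db}}
\newcommand{\slb}{\mathrm{sb}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\stackrel{d}{\longrightarrow}}

\title{Sharp conditions for the asymptotic normality of\\ moment estimators for the extremal index}
\author{Claude}
\date{Autonomous unpublished manuscript}

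\begin{document}
\maketitle

\begin{abstract}
Moment estimators for the extremal index average a function $f$ over rank-transformed maxima of blocks of length $b$ in a sample of size $kb$. Suppose that exceedance counts have bounded moments of order $p>2$, that $k=O(b^\gamma)$, and that the strong mixing coefficients decay with exponent $\eta$. A central limit theorem, for disjoint and for sliding blocks, is proved if $f$ is square integrable at zero and $\eta$ exceeds an explicit critical value. Both requirements are shown to be necessary for all smooth monotone $f$ of at most linear growth and for all power functions. For $\gamma=2$ the critical value is $p/(2p-3)$, whereas earlier results need $\eta>3p/(p-2)$. The additional assumptions previously imposed on the CFG-type estimator turn out to be superfluous.
\end{abstract}

\tableofcontents

\section{Introduction}

Extreme observations of a stationary time series, be they river discharges, wind speeds or financial losses, rarely arrive one at a time. The extremal index $\theta$ of \cite{Lea83} summarizes this phenomenon in a single number: under mild assumptions, $1/\theta$ is the mean size of a cluster of extremes \citep{HHL88}. This paper determines when a family of rank-based estimators for $\theta$ is asymptotically normal.

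Most blocks estimators require a threshold as well as a block length; see \cite{RSF09}, \cite{DN21} and \cite{CK21} for their asymptotic theory. \cite{Nor15} dispensed with the threshold by fitting an exponential law to the ranks of block maxima, and \cite{BB18} proved asymptotic normality of his likelihood estimator. \cite{BJ20}, referred to as BJ below, replaced the likelihood equation by moment equations. They obtained the CFG-type, madogram and root estimators, and showed that the first is particularly precise for $\theta$ near one. Related estimators for the cluster size distribution are treated in \cite{BJ22}, under a mixing exponent larger than two. To our knowledge, Theorems~4.1--4.3 of BJ are still the most general limit theorems for the moment estimators.

Some notation helps to describe these theorems. Let $X_1,X_2,\dots$ be stationary with continuous c.d.f.\ $F$, and put $U_s=F(X_s)$. If the extremal index $\theta\in(0,1]$ exists, then
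\[
Z_{1:b}=b\{1-\max(U_1,\dots,U_b)\}
\]
converges in law to the exponential distribution with rate $\theta$ as $b\to\infty$. One estimates $\E f(Z_{1:b})$ from a sample of size $n=kb$, with $F$ replaced by its empirical version, and solves for $\theta$. BJ assume that increments of exceedance counts have moments of order $p=2+\delta$, that $k=o(b^2)$, and that the mixing coefficients are $O(\ell^{-\eta})$ with $\eta>3p/(p-2)$. Several further hypotheses are imposed. For the CFG-type estimator, where $f=\log$, they include weighted weak convergence of the tail empirical process and three more technical requirements (Condition~3.4 in BJ).

The present work identifies what is actually needed. For $k=O(b^\gamma)$ and a smooth monotone $f$ of at most linear growth, the central limit theorem holds throughout the model if and only if
\[
\int_0^1f(x)^2\dd x<\infty\qquad\text{and}\qquad
\eta>\min\Big\{\frac{\gamma p}{2(p-1)+\gamma(p-2)},\ \frac p{p-1}\Big\}.
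\]
A corresponding criterion is obtained for all root estimators. In the range $\gamma=2$ considered by BJ, the critical exponent is $p/(2p-3)$. For $p=3$, the requirement $\eta>9$ thus becomes $\eta>1$, and for $p>3$ the mixing coefficients need not be summable. No assumption on the tail empirical process or on increments of exceedance counts is made.

The splitting of the estimator into an oracle part and a rank correction is taken from \cite{BB18}, whose covariance calculations we also follow. Their blocking argument is replaced by a martingale approximation in the spirit of \cite{Gor69}, combined with dyadic lags \citep{PU05} and a truncation tuned to the mixing rate \citep{Rio97}. Random signs are used for maximal inequalities as in \citet[Chapter~7]{Rio17}. Counterexamples built from rare long episodes are classical for partial sums \citep{DMR94,Bra97}, and our argument for square integrability is modelled on \cite{vdV91}.

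The estimators are defined in Section~\ref{sec:def} and the assumptions are stated in Section~\ref{sec:cond}. Section~\ref{sec:asy} contains the main results. In Section~\ref{sec:armax}, the variance is minimized over $f$ for the max-autoregressive process. The proofs are given in Appendices~\ref{sec:proofs} and~\ref{sec:aux}.

\section{Definition of estimators}\label{sec:def}

\subsection{Disjoint and sliding blocks samples}

Let $b=b_n\to\infty$ and $k=k_n=n/b\to\infty$. Write $\hat F_n(x)=(n+1)^{-1}\sum_{s=1}^n\I(X_s\le x)$ and
\[
M_t=\max(X_t,\dots,X_{t+b-1}),\qquad Z_t=b\{1-F(M_t)\},\qquad \hat Z_t=b\{1-\hat F_n(M_t)\}.
\]
The blocks in use start at the points of $\Tc$. For disjoint blocks ($\mathrm m=\db$), $k$ is an integer and $\Tc=\{1,b+1,\dots,n-b+1\}$. For sliding blocks ($\mathrm m=\slb$), $\Tc=\{1,2,\dots,n-b+1\}$.

\subsection{Moment functions and estimators}

We call $f:(0,\infty)\to\mathbb R$ a \emph{moment function with growth exponent $\lambda>0$} if it is strictly monotone, twice continuously differentiable, integrable on $(0,1)$, and satisfies, for some $C$,
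\begin{equation}\label{eq:f}
x|f'(x)|+x^2|f''(x)|\le C\{1+|f(x)|\}\quad(x\le1),\qquad
|f(x)|+x|f'(x)|+x^2|f''(x)|\le Cx^\lambda\quad(x\ge1).
\end{equation}
The function $\varphi(\vartheta)=\int_0^\infty f(x)\vartheta e^{-\vartheta x}\dd x$ has the continuous, nonvanishing derivative $\varphi'(\vartheta)=-\int_0^\infty xf'(x)e^{-\vartheta x}\dd x$. We may therefore define
\[
\hat S_n=\frac1{|\Tc|}\sum_{t\in\Tc}f(\hat Z_t),\qquad
\hat\theta_{\mathrm m,f}=\varphi^{-1}(\hat S_n),\qquad
\theta_n=\varphi^{-1}\{\E f(Z_1)\},
\]
with $\varphi^{-1}=0$ outside the range of $\varphi$.

The choices $f(x)=\log x$ and $f(x)=e^{-x}$, for which any $\lambda>0$ will do, give the CFG-type and the madogram estimator. The choice $f(x)=x^\lambda$ gives the root estimator, whose parameter in BJ is $1/\lambda$. Negative powers $x^{-a}$ with $0<a<1$ are moment functions as well.

\section{Mathematical preliminaries}\label{sec:cond}

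For $c\in(0,1]$, let $\alpha_c(\ell)$ be the strong mixing coefficient at lag $\ell$ of the sequence $U_s\I(U_s>1-c)$, so that $\alpha_1$ is the usual one. Exceedances are counted by
\[
N_m^{(x)}(A)=\sum_{s=1}^m\I(s/m\in A,\ U_s>1-x/m),\qquad N_m^{(x)}=N_m^{(x)}((0,1]).
\]

\begin{cond}\label{cond}
Let $p>2$ and $\eta,\gamma,\lambda>0$.
\begin{enumerate}
\item[(i)] There are $\theta\in(0,1]$ and laws $\pi_2^{(z)}$, $z\in(0,1]$, on $\{(i,j)\in\mathbb Z^2:i\ge j\ge0,\ i\ge1\}$ with the following property. For $x\ge y>0$ and finitely many disjoint intervals $A\subset(0,1]$, the vectors $(N_m^{(x)}(A),N_m^{(y)}(A))$ converge jointly in law, as $m\to\infty$, to independent compound Poisson vectors with Poisson parameters $\theta x|A|$ and jump law $\pi_2^{(y/x)}$.
\item[(ii)] $\sup_m\E[(N_m^{(1)})^p]<\infty$.
\item[(iii)] $k=O(b^\gamma)$ and $\alpha_c(\ell)=O(\ell^{-\eta})$, where either $c=1$, or $c<1$ and $\eta>\gamma$.
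\item[(iv)] $\limsup_{n\to\infty}\E[Z_1^{p\lambda}]<\infty$.
\end{enumerate}
\end{cond}

Item (i) is the convergence of the two-level point process of exceedances, as in Condition~3.1(i) of BJ. Item (ii) is the case $x_1=0$, $x_2=1$ of their Condition~3.1(ii), and item (iii) follows from their Condition~3.1(iii) with $\gamma=2$ and $\eta>3$. Item (iv) follows from their Condition~3.2(ii) in the case of the root estimator. It holds automatically if $p\lambda<\eta$, by Lemma~\ref{lem:counts}(b) and the reduction in Section~\ref{sec:p1}. It is thus no restriction for the CFG-type and madogram estimators.

The critical mixing exponent is
\begin{equation}\label{eq:eta}
\eta^*=\frac{\rho p}{1+\rho(p-2)},\qquad\text{where}\quad\rho=\min\Big\{\frac{\gamma}{2(p-1)},\ \max(\lambda,1)\Big\}.
\end{equation}
For $\lambda\le1$ this is the minimum displayed in the introduction. For $\gamma=2$ it equals $p/(2p-3)<2$, whatever the value of $\lambda$.

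\section{Asymptotic results}\label{sec:asy}

For $(\zeta_1,\zeta_2)\sim\pi_2^{(z)}$, put $\psi(z)=\theta\E[\zeta_1\zeta_2]-\E[\zeta_1\I(\zeta_2>0)]$. Let
\[
K_\db(u)=e^u-1-u,\qquad K_\slb(u)=\frac{2(e^u-1-u)}u-u,
\]
and let $R_{\mathrm m}$ be the symmetric kernel with $R_{\mathrm m}(x,y)=K_{\mathrm m}(\theta y)+\theta^2x\,\psi(y/x)$ for $y\le x$. Finally, set
\begin{equation}\label{eq:Sigma}
\Sigma_f=\int_0^\infty\!\!\int_0^\infty f'(x)f'(y)e^{-\theta(x+y)}R_{\mathrm m}(x,y)\dd x\dd y,\qquad
\sigma^2_{\mathrm m,f}=\frac{\Sigma_f}{\varphi'(\theta)^2}.
\end{equation}

\begin{thm}\label{thm:clt}
Let $f$ be a moment function with growth exponent $\lambda$ and $\int_0^1f^2<\infty$. If Condition~\ref{cond} holds with $\eta>\eta^*$, then the integral $\Sigma_f$ converges absolutely, $\theta_n\to\theta$, and
\[
\sqrt k\,(\hat\theta_{\mathrm m,f}-\theta_n)\wto\Nor(0,\sigma^2_{\mathrm m,f}),\qquad \mathrm m\in\{\db,\slb\}.
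\]
Here $\theta_n$ may be replaced by $\theta$ if and only if $\E f(Z_1)=\varphi(\theta)+o(k^{-1/2})$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $f$ be a moment function with growth exponent $\lambda$, let $p>2$, $\gamma>0$ and $\mathrm m\in\{\db,\slb\}$.
\begin{enumerate}
\item[(a)] Suppose that $\int_0^1f^2=\infty$. There is a $1$-dependent series which satisfies Condition~\ref{cond} for every $\eta$ and every block sequence with $k=O(b^\gamma)$, and for which $\sqrt k(\hat\theta_{\mathrm m,f}-\vartheta_n)$ is not tight for any such block sequence and any $\vartheta_n\to\theta$.
\item[(b)] Suppose that $\int_0^1f^2<\infty$, and that $\lambda\le1$, or $\gamma\le2(p-1)$, or $f(x)=x^\lambda$. There are a series and a sequence of sample sizes and block lengths which satisfy Condition~\ref{cond} with $c=1$ and $\eta=\eta^*$, and for which $\sqrt k(\hat\theta_{\mathrm m,f}-\vartheta_n)$ has no normal limit for any $\vartheta_n\to\theta$.
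\end{enumerate}
\end{thm}

The two theorems together give the criterion announced in the introduction. In particular, $f(x)=x^{-a}$ is admissible exactly for $a<1/2$. For $f=\log$, the integrals in \eqref{eq:Sigma} reduce to those evaluated in BJ, and their Theorem~4.1 takes the following form.

\begin{cor}
Suppose that Condition~\ref{cond}(i)--(iii) holds with $\eta>\eta^*$, where $\lambda=1$ in \eqref{eq:eta}, and that $\E\log Z_1=\varphi(\theta)+o(k^{-1/2})$. Then
\[
\sqrt k\,(\hat\theta_{\mathrm m,\log}-\theta)\wto\Nor\Big(0,\ 2\theta^3\int_0^1\frac{\psi(z)}{z(1+z)}\dd z+s_{\mathrm m}\theta^2\Big),
\]
where $s_\db=\pi^2/6-2\log2$ and $s_\slb=6\log2-4$.
\end{cor}

Conditions~3.1(iv)--(vi), 3.2(i) and 3.4 of BJ have disappeared.

\begin{rem}
Theorem~\ref{thm:clt} likewise contains Theorems~4.2 and~4.3 of BJ, up to two misprints in the arXiv version. The sliding blocks correction in their Theorem~4.2 lacks the factor $(1+\theta)^4$ from the delta method, so that the variance at $\theta=1$ is about $0.206$. In their Theorem~4.3, the power of $z$ should multiply the whole numerator.
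\end{rem}

\begin{rem}\label{rem:all}
If $c=1$ and $\rho=\max(\lambda,1)$, the bound $k=O(b^\gamma)$ enters only in Step~1 of the proof of Proposition~\ref{prop:lin}. It is not needed there when $\int_0^1|f(x)|x^{-1/2}\dd x<\infty$. Hence, for the CFG-type, the madogram and the root estimators with $\lambda\le1$, the rate $\eta>p/(p-1)$ gives Theorem~\ref{thm:clt} for \emph{all} sequences $b,k\to\infty$. By Theorem~\ref{thm:sharp}(b), $\eta=p/(p-1)$ does not.
\end{rem}

\section{Example: max-autoregressive process}\label{sec:armax}

BJ ask for the smallest variance attainable from the rank-based samples. Among moment estimators, Theorem~\ref{thm:clt} gives an explicit answer for the process $X_s=\max\{(1-\theta)X_{s-1},\theta W_s\}$ with i.i.d.\ unit Fr\'echet variables $W_s$. This process mixes geometrically and satisfies Condition~\ref{cond} with $p=3$. Its cluster moments, computed in \citet[Section~6]{BB18} and restated in Section~5.1 of BJ, yield $\psi(z)=(1-\theta)z/\theta$.

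Hence $R_{\mathrm m}(x,y)=\int_0^{x\wedge y}q$, where $q(v)=\theta\{K_{\mathrm m}'(\theta v)+1-\theta\}$. With $w(v)=\int_v^\infty f'(x)e^{-\theta x}\dd x$, Fubini's theorem and the Cauchy--Schwarz inequality give
\[
\sigma^2_{\mathrm m,f}=\frac{\int_0^\infty w^2q}{(\int_0^\infty w)^2}\ \ge\ \theta^2\Big\{\int_0^\infty\frac{\dd u}{K_{\mathrm m}'(u)+1-\theta}\Big\}^{-1}.
\]
For $\theta<1$, equality holds if $f'(x)=e^{\theta x}K_{\mathrm m}''(\theta x)/\{K_{\mathrm m}'(\theta x)+1-\theta\}^2$. This defines a moment function with $\lambda=2$ that is bounded near zero. For disjoint blocks the minimum equals
\[
\frac{\theta^3}{|\log(1-\theta)|}.
\]
At $\theta=0.99$ this is $0.215\,\theta^2$, compared with $0.273\,\theta^2$ for the CFG-type and $0.505\,\theta^2$ for the likelihood estimator. Note that the minimizer depends on $\theta$.

For any series with $\theta=1$ that satisfies the assumptions, $\zeta_1=1$ and thus $\psi=0$. Taking $w=1/(K'_{\mathrm m}+\eps)$, which corresponds to $\lambda=2$, gives $\sigma^2_{\mathrm m,f}\le\{\int_0^\infty(K'_{\mathrm m}+\eps)^{-1}\}^{-1}$. This tends to zero as $\eps\to0$, so there is no positive lower bound at $\theta=1$.

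\section{Conclusion}

In the model of Condition~\ref{cond}, asymptotic normality of a moment estimator is decided by square integrability of $f$ at zero and by the exponent \eqref{eq:eta}. The answer is the same for disjoint and sliding blocks, and it covers the three families introduced by BJ for all polynomial block sequences.

Three points are not settled here. If $\lambda>1$ and $\gamma>2(p-1)$, optimality of $\eta^*$ is proved only for power functions. If $k$ grows faster than every power of $b$, we need the slightly stronger integrability of Remark~\ref{rem:all}. Finally, we have not studied a data-driven choice of $f$.

\appendix
\section{Proofs of Theorems~\ref{thm:clt} and~\ref{thm:sharp}}\label{sec:proofs}

Constants hidden in $\lesssim$ do not depend on $n$ or on running indices, and ``whp'' means with probability tending to one. Let $V_s=b(1-U_s)$, so that $Z_t=\min(V_t,\dots,V_{t+b-1})$. Let $H_n$ be the empirical law of $(Z_t)_{t\in\Tc}$, $H_b$ the law of $Z_1$, and $H$ its exponential limit. Put
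\[
T_n(x)=\frac1k\sum_{s=1}^n\I(V_s<x),\qquad e_n(x)=\sqrt k\{T_n(x)-x\},\qquad\beta_n=\sqrt k(H_n-H_b),
\]
and regard all of these also as measures on $(0,b)$. Almost surely,
\begin{equation}\label{eq:zhat}
\hat Z_t=\hat z(Z_t),\qquad\hat z(x)=\frac n{n+1}\Big\{x+\frac{e_n(x)}{\sqrt k}+\frac1k\Big\}.
\end{equation}
An observation belongs to one disjoint block and to at most $b$ sliding blocks. For $k\ge2$, the union bound therefore shows that
\begin{equation}\label{eq:dom}
H_n\le2T_n\ \text{ as measures},\qquad H_b\ \text{ has a density bounded by }1.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:clt}}\label{sec:p1}

We first reduce to $c=1$. Suppose that $c<1$ and $\eta>\gamma$. Let $(W_s)$ be i.i.d.\ uniform and independent of the series. Put $\tilde U_s=U_s$ if $U_s>1-c$, and $\tilde U_s=(1-c)W_s$ otherwise. Conditioning on $(W_s)$ shows that the strong mixing coefficients of $(\tilde U_s)$ are at most $\alpha_c(\ell)$. Moreover, either $\tilde Z_t=Z_t$ or both lie in $[cb,b]$. So $(\tilde U_s)$ satisfies Condition~\ref{cond} with $c=1$. By Lemma~\ref{lem:counts}(b), $\max_tZ_t<cb$ whp, and then both series give the same $\hat S_n$. By (iv) and the same lemma,
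\[
|\E f(Z_1)-\E f(\tilde Z_1)|\lesssim b^\lambda\Pb(Z_1\ge cb)\lesssim\Pb(Z_1\ge cb)^{1/2}=o(k^{-1/2}).
\]
We thus assume $c=1$ from now on.

Let $\kappa>0$ be the constant of Lemma~\ref{lem:sums} and $\eps_0=\min\{\kappa,\lambda(p/2-1)\}$. For $j\in\mathbb Z$ with $2^{j-1}<b$, let $J_j=[2^{j-1},2^j)\cap(0,b)$ and
\[
(k_j,u_j,v_j)=\begin{cases}(k2^j,\ 2^{j/2},\ 2^{j/2}),&j\le0,\\ (k,\ 2^j,\ 2^{-j(\lambda+\eps_0)}),&j>0,\end{cases}
\qquad\mu_j=v_j\sqrt{k_j/k}.
\]
By Lemma~\ref{lem:emp}, $u_j$, $v_j$ and $\mu_j$ bound the sizes of $e_n$, $\beta_n$ and $H_b$ on $J_j$. For a $C^2$ function $g$ and $j\in\mathbb Z$, set
\[
a_j=\sup_{2^{j-2}\le x\le2^{j+1}}\{|g|+x|g'|+x^2|g''|\},\qquad c_j=a_jv_j,\qquad
\|g\|_*=\Big(\sum_{j\le0}c_j^2\Big)^{1/2}+\sum_{j>0}c_j.
\]
We will often use that $u_j=2^j\sqrt{k/k_j}$ and $a_j2^{-j}u_j\mu_j=c_j$.

By \eqref{eq:f} and Gronwall's inequality, $1+|f|$ varies by a bounded factor on $[2^{j-2},2^{j+1}]$ for $j\le0$. Hence $\|f\|_*<\infty$, and in particular $f(x)=o(x^{-1/2})$ at zero. Define
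\[
L_n(g)=\int g\dd\beta_n+\int g'e_n\dd H_b.
\]
By \eqref{eq:dom} and (iv), $f(Z_1)$ is uniformly integrable, so that $\theta_n\to\theta$. The theorem now follows from the delta method and the next two propositions.\qed

\begin{prop}\label{prop:rank}
$\sqrt k\{\hat S_n-\E f(Z_1)\}=L_n(f)+o_\Pb(1)$.
\end{prop}

\begin{proof}
By \eqref{eq:zhat}, the difference of the two sides is $\sum_jD_j$, where
\[
D_j=\int_{J_j}\sqrt k\{f(\hat z(x))-f(x)\}\dd H_n(x)-\int_{J_j}f'e_n\dd H_b.
\]
Fix large constants $K$ and $M$, and distinguish three ranges of $j$.

\emph{Small scales: $k_j<K$.} These $J_j$ lie in $(0,K/k)$, which has $H_n$-mass $O_\Pb(1/k)$. We have $\Pb(\min_sV_s<\eps/k)\le\eps$, and $1/2\le k\hat z(x)\le1+kT_n(K/k)$ for $x<K/k$. Hence $kZ_t$ and $k\hat Z_t$ are bounded away from zero and infinity in probability, uniformly over the blocks concerned. As $f(x)=o(x^{-1/2})$, the first integrals sum to $o_\Pb(1)$. Since $\E|e_n(x)|\le2\sqrt k\,x$, the sum of the second integrals has $L^1$-norm $\lesssim\sum_{k_j<K}c_j\sqrt{k_j}\to0$.

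\emph{Large scales: $2^j>k^M$.} For $M$ large, Lemma~\ref{lem:counts}(b) shows that whp these $J_j$ contain no $Z_t$. By Lemma~\ref{lem:emp}, the sum of the second integrals has $L^1$-norm $\lesssim\sum_{2^j>k^M}c_j\to0$.

\emph{Intermediate scales.} Let $L=\lceil k_j^{2/3}\rceil$. Partition $J_j$ into at most $2L$ intervals $I=[x_I,x_I')$ with $|I|\le2^j/L$ and $H_b(I)\le H_b(J_j)/L$. Put
\[
G_j=\frac1{u_j}\Big\{\sup_{J_j}|e_n|+\Big(\sum_Ie_n(I)^2\Big)^{1/2}\Big\}+\frac1{v_j}\Big\{|\beta_n(J_j)|+\Big(\sum_I\beta_n(I)^2\Big)^{1/2}\Big\}.
\]
Lemma~\ref{lem:emp} gives $\E G_j\lesssim\log k_j$. There are $O(\log k)$ positive $j$ in this range. By Markov's inequality, outside an event of probability $\lesssim K^{-1/21}+o(1)$, we have $G_j\le k_j^{1/20}$ for all intermediate $j$. We argue under this bound, which implies $H_n(J_j)\lesssim\mu_j$.

For $x\in J_j$, \eqref{eq:zhat} yields
\[
|\hat z(x)-x-e_n(x)/\sqrt k|\lesssim2^j/k_j,\qquad|\hat z(x)/x-1|\lesssim k_j^{-9/20}.
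\]
For $K$ large, the second quantity is at most $1/2$. Taylor's theorem then shows that the first integrand in $D_j$ differs from $g=f'e_n$ by $\lesssim\sqrt k\,a_jk_j^{-9/10}$. After integration, this error is $\lesssim c_jk_j^{-2/5}$.

It remains to bound $\int_{J_j}g\dd(H_n-H_b)$. Monotonicity of $T_n$ gives $|e_n(x)-e_n(x_I)|\le|e_n(I)|+\sqrt k|I|$ for $x\in I$. Therefore
\[
|g(x_I)|\lesssim\frac{c_j}{\mu_j}G_j,\qquad
\sup_{x\in I}|g(x)-g(x_I)|\lesssim\frac{c_j}{\mu_j}\Big\{\frac{|e_n(I)|}{u_j}+k_j^{-1/6}\Big\}.
\]
Replace $g$ by $g(x_I)$ on each $I$, and use $(H_n+H_b)(I)\le2H_b(I)+|\beta_n(I)|/\sqrt k$. Since $v_j/\sqrt k=\mu_j/\sqrt{k_j}$, the Cauchy--Schwarz inequality gives
\[
\Big|\int_{J_j}g\dd(H_n-H_b)\Big|\lesssim c_j\Big\{\frac{G_j^2\sqrt L}{\sqrt{k_j}}+\frac{G_j}{\sqrt L}+\frac{G_j^2}{\sqrt{k_j}}+k_j^{-1/6}\Big\}\lesssim c_jk_j^{-1/15}.
\]
Finally, $\sum_{k_j\ge K}c_jk_j^{-1/15}\to0$, because $\sum_{j>0}c_j<\infty$ and $c_j\to0$ as $j\to-\infty$. Let $K\to\infty$ to conclude.
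\end{proof}

\begin{prop}\label{prop:lin}
The integral $\Sigma_f$ converges absolutely, and $L_n(f)\wto\Nor(0,\Sigma_f)$.
\end{prop}

\begin{proof}
\emph{Step 1: $\E|L_n(g)|\lesssim\|g\|_*$, uniformly in $g$.} Let $L_{nj}$ be the contribution of $J_j$ to $L_n(g)$. By Lemma~\ref{lem:emp}, $\E|L_{nj}|\lesssim c_j$. This settles $j>0$, and also $j\le0$ in the situation of Remark~\ref{rem:all}. If $k_j<1$, then directly $\E|L_{nj}|\lesssim c_j\sqrt{k_j}$, which sums to $\lesssim\sup_{j\le0}c_j$.

As $k=O(b^\gamma)$, the remaining indices form a bounded number of groups, each contained in an interval $[j_1-\kappa\log_2b,\,j_1]$ with $1/k\le2^{j_1}\le1$. Fix a group and let $B$ be the union of its $J_j$. Cut time into intervals $I_i$ of length $r=b2^{-j_1}$. The group contributes $k^{-1/2}\sum_i(Y_i-\E Y_i)$, where
\begin{equation}\label{eq:Y}
Y_i=\frac k{|\Tc|}\sum_{t\in\Tc\cap I_i}(g\I_B)(Z_t)+\sum_{s\in I_i,\,s\le n}\int_Bg'(x)\I(V_s<x)\dd H_b(x).
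\end{equation}
As in \eqref{eq:dom}, $|Y_i|\lesssim\sum_ja_jN_j$ with $N_j=\#\{s\in I_i\cup I_{i+1}:V_s<2^j\}\le2r$. Lemma~\ref{lem:counts}(a) gives $\E N_j^p\lesssim2^{j-j_1}$. Since the $N_j$ are integers, H\"older's inequality yields, for $j'\le j$,
\begin{equation}\label{eq:holder}
\E[N_jN_{j'}]\le(\E N_j^p)^{1/p}(\E N_{j'}^p)^{1-1/p}\lesssim2^{(j+j')/2-j_1}\,2^{-(j-j')(1/2-1/p)}.
\end{equation}
Hence $\|Y_i\|_2^2\lesssim2^{-j_1}\sum_jc_j^2$. Lemma~\ref{lem:sums} applies with $m\le2k2^{j_1}$ and
\[
A\lesssim\sum_ja_j\lesssim b^{\kappa/2}2^{-j_1/2}\max_jc_j.
\]
It bounds the $L^1$-norm of the contribution by a multiple of $(\sum_jc_j^2)^{1/2}$.

\emph{Step 2: covariances for $g\in C^2$ with compact support in $(0,\infty)$.} The functions $v\mapsto\int_v^\infty g'\dd H_b$ converge uniformly to $\int_v^\infty g'\dd H$. By Lemma~\ref{lem:emp}, we may thus replace $H_b$ by $H$ in the second term of $L_n(g)$. Then $L_n(g)=k^{-1/2}\sum_i(Y_i-\E Y_i)+o_\Pb(1)$, with $Y_i$ as in \eqref{eq:Y} for $r=b$, $B=(0,\infty)$ and $H$ in place of $H_b$. These variables are bounded in $L^p$, satisfy $|Y_i|\lesssim b$, and are stationary for $i\le k-1$. Up to an error $O(1/k)$, they equal
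\[
\int_0^\infty g'(x)e^{-\theta x}\{e^{\theta x}P_i(x)+\theta N_i(x)\}\dd x.
\]
Here $P_i(x)$ is the proportion of $t\in\Tc\cap I_i$ with $Z_t>x$, and $N_i(x)=\#\{s\in I_i:V_s<x\}$.

By (i), uniform integrability and dominated convergence, $\Cov(Y_1,Y_{1+i})$ has a limit $C_i$, which can be computed from the limiting counts $N^{(x)}(\cdot)$, with time measured in units of $b$. Let $A,A'$ be unit intervals with $|A\cap A'|=u$. Write $O^{(x)}(A)=e^{\theta x}\I\{N^{(x)}(A)=0\}$. For $y\le x$ and $(\zeta_1,\zeta_2)\sim\pi_2^{(y/x)}$, the compound Poisson structure gives
\begin{align*}
\Cov\{O^{(x)}(A),O^{(y)}(A')\}&=e^{\theta yu}-1,&
\Cov\{N^{(x)}(A),N^{(y)}(A')\}&=u\theta x\E[\zeta_1\zeta_2],\\
\Cov\{N^{(y)}(A),O^{(x)}(A')\}&=-uy,&
\Cov\{N^{(x)}(A),O^{(y)}(A')\}&=-u\theta x\E[\zeta_1\I(\zeta_2>0)].
\end{align*}
In particular, $C_i=0$ for $i\ge2$. Now add up over all lags. The terms that are linear in $u$ receive total overlap one. The first term gives $e^{\theta y}-1$ for disjoint blocks and $2\int_0^1(e^{\theta yu}-1)\dd u$ for sliding blocks, that is, $K_{\mathrm m}(\theta y)+\theta y$ in both cases. Including the factors $\theta$, the total is $R_{\mathrm m}(x,y)$. Hence $C_0+2C_1=\Sigma_g$.

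\emph{Step 3: the limit for such $g$.} Fix $L\ge3$ and put $Y_j^*=\sum_{i=(j-1)L+1}^{jL-2}Y_i$ for $j\le k/L$. By \eqref{eq:sum2}, the omitted $Y_i$ contribute $O(L^{-1/2})+o(1)$ in $L^1$. With $\Fc_i=\sigma(U_s:s\le ib)$, the variables
\[
M_j=Y_j^*-\E[Y_j^*\mid\Fc_{(j-1)L-1}]
\]
are martingale differences with respect to $(\Fc_{jL-1})_j$, bounded in $L^p$. Apply \eqref{eq:sum1} with $Y_j^*$ placed at the index $(j-1)L+1$ and zeros elsewhere. This gives $\sum_j(Y_j^*-\E Y_j^*)=\sum_jM_j+o_\Pb(\sqrt k)$.

By \eqref{eq:mcl}, $\|M_j-(Y_j^*-\E Y_j^*)\|_2\to0$ uniformly in $j$. The squares of the $Y_j^*$ are uniformly integrable, and bounded functions of two distinct $Y_j^*$ have covariance $O(\alpha_1(b))$. Truncation and Chebyshev's inequality thus give
\[
\frac1k\sum_jM_j^2\to s_L^2=\frac{(L-2)C_0+2(L-3)C_1}L\qquad\text{in probability}.
\]
The sum of a martingale difference array is asymptotically $\Nor(0,s^2)$ if its squares sum to $s^2+o_\Pb(1)$ and its $p$th absolute moments sum to $o(1)$ \citep[Theorem~3.2]{HH80}. Hence $k^{-1/2}\sum_jM_j\wto\Nor(0,s_L^2)$. Letting $L\to\infty$ proves $L_n(g)\wto\Nor(0,\Sigma_g)$.

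\emph{Step 4: general $f$.} As in \eqref{eq:holder}, $\E[\zeta_1\zeta_2]\lesssim z^{1-1/p}$ under $\pi_2^{(z)}$, and so $|\psi(z)|\lesssim z^{1-1/p}$. For $y\le x$, it follows that
\[
|R_{\mathrm m}(x,y)|\lesssim x^{1/p}y^{1-1/p}\quad(x\le1),\qquad|R_{\mathrm m}(x,y)|\lesssim x^2y^{1-1/p}e^{\theta y}\quad(x\ge1).
\]
For $j,j'\le0$, the absolute integral in \eqref{eq:Sigma} over $J_j\times J_{j'}$ is thus $\lesssim c_jc_{j'}2^{-|j-j'|(1/2-1/p)}$, which is summable. Over $x\vee y\ge1$ it is finite because $\sum_{j\le0}a_j2^{j(1-1/p)}<\infty$ and $f'$ grows polynomially. These bounds involve $f$ only through $(a_j)$.

Choose smooth cutoffs $\chi_N$, equal to one on $[2^{-N},2^N]$ and supported in $[2^{-N-1},2^{N+1}]$, with $\chi_N$, $x\chi_N'$ and $x^2\chi_N''$ uniformly bounded. As $N\to\infty$, we have $\|f-f\chi_N\|_*\to0$ and, by dominated convergence, $\Sigma_{f\chi_N}\to\Sigma_f$. Steps~1 and~3 complete the proof.
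\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Since $f$ and $-f$ give the same estimator, let $f$ be increasing. By the delta method, it suffices to prove the assertions for $\sqrt k\{\hat S_n-\varphi(\vartheta_n)\}$. Put $\bar x=\log^2k$.

\begin{lem}\label{lem:shift}
Let $(X_s)$ be $1$-dependent with $F$ strictly increasing on $(0,1)$ and $F(0)=0$, $F(1)=1$, and let Condition~\ref{cond} hold. Given $X_s'\in[X_s,1)$, let $V_s'=b\{1-F(X_s')\}$ with the same $F$, and define $Z_t'$, $T_n'$ and $\hat S_n'$ accordingly. Suppose that, for some $\eps>0$:
\begin{enumerate}
\item[(1)] whp, $V_s'\ge\eps$ for all $s\le n$ with $V_s'\ne V_s$;
\item[(2)] the proportion of $t\in\Tc$ with $Z_t'\ne Z_t$ is $O_\Pb(k^{-1/2-\eps})$;
\item[(3)] $\sup_{x\le\bar x}|\sqrt k(T_n'-T_n)(x)-\Pi_n\chi(x)|=o_\Pb(1)$, where $\Pi_n=O_\Pb(1)$ and $\chi$ is bounded, continuous and zero on $(0,\eps]$.
\end{enumerate}
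Then $\sqrt k(\hat S_n'-\hat S_n)=\Pi_n\int f'\chi\dd H+o_\Pb(1)$.
\end{lem}

\begin{proof}
By $1$-dependence, $\Pb(Z_{1:m}>x)\le e^{-x/2}$ for all $m$. Considering half blocks gives $\max_tZ_t\le\bar x$ whp. Chebyshev's inequality on a grid and monotonicity give $\sup_{x\le\bar x}|T_n(x)-x|=o_\Pb(1)$.

By (1), blocks with $Z_t<\eps$ keep their value $\hat Z_t$. For all other blocks, $\hat Z_t$ and $\hat Z_t'$ lie in $[\eps/2,2\bar x]$ whp. The blocks in (2) therefore contribute $O_\Pb(k^{-1/2-\eps}\bar x^\lambda)$ to $\hat S_n'-\hat S_n$. For the rest, uniformly in $t$,
\[
\hat Z_t=Z_t+o_\Pb(1),\qquad\sqrt k(\hat Z_t'-\hat Z_t)=\Pi_n\chi(Z_t)+o_\Pb(1).
\]
Now apply the mean value theorem, together with $\int(1+x^\lambda)\dd H_n=O_\Pb(1)$ and the law of large numbers $\int f'\chi\dd H_n=\int f'\chi\dd H+o_\Pb(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $\xi_s$ be uniform and $B_s$ Bernoulli$(1/2)$, all independent, and set $X_s=\max(\xi_s,B_{s-1}\xi_{s-1})$. This series is $1$-dependent with $F(u)=u(1+u)/2$. Its clusters consist of one value or of two tied values, with equal probability, and Condition~\ref{cond} holds with $\theta=2/3$.

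Let $h\ge0$ be continuous with compact support in $(0,1)$ and $\int h^2\le1$. Put $y_s=b\{1-F(\xi_s)\}$. Independently for $s=0,\dots,n-1$, switch a value $B_s=0$ to $1$ with probability $h(y_s)/\sqrt k$, and call the resulting series $X'$. The likelihood ratio of the modified variables $(\xi_s,B_s)$ is $\prod_s\{1\pm h(y_s)/\sqrt k\}$. Its second moment is at most $\exp\{b\E h(y_1)^2\}\to\exp(\theta\int h^2)<3$. For large $n$ and all Borel sets $A$, this gives
\begin{equation}\label{eq:contig}
\Pb(\hat S_n'\in A)\le\{3\,\Pb(\hat S_n\in A)\}^{1/2}.
\end{equation}

We verify the assumptions of Lemma~\ref{lem:shift}. A switch at $s$ replaces $V_{s+1}$ by $\min(V_{s+1},y_s)$, whence (1). It can alter only the maximum of the block starting at $s+1$. So $\Pb(Z_t'\ne Z_t)\lesssim1/(b\sqrt k)$, which gives (2). The number of switches with $y_s<x$ is $\sqrt k\{\chi(x)+o_\Pb(1)\}$ uniformly in $x$, where $\chi(x)=(\theta/2)\int_0^xh$. Only a vanishing proportion of them has $V_{s+1}\le\bar x$, so (3) holds with $\Pi_n=1$. Consequently, in probability,
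\[
\sqrt k(\hat S_n'-\hat S_n)\to\frac\theta2\int_0^1hG,\qquad G(v)=\int_v^\infty f'\dd H=-\theta e^{-\theta v}f(v)+\theta\int_v^\infty f\dd H.
\]
The last integral is bounded in $v$. Hence $G\ge0$ is not square integrable on $(0,1)$, and the limit can be made arbitrarily large by the choice of $h$.

If tightness held, there would be an $M$ with $\Pb(\sqrt k|\hat S_n-\varphi(\vartheta_n)|>M)\le0.01$ for large $n$. By \eqref{eq:contig}, for every $h$ we would eventually have $\sqrt k|\hat S_n'-\hat S_n|\le2M$ with probability at least $0.8$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
The assumption means that $\rho\le1$ or $f(x)=x^\lambda$. Choose integers $b_\nu$, with $b_1$ large and $b_{\nu+1}\ge n_\nu^{4+\lambda}$, where
\[
k_\nu=\lfloor b_\nu^{2\rho(p-1)}\rfloor\le b_\nu^\gamma,\qquad n_\nu=k_\nu b_\nu,\qquad d_\nu=\lceil b_\nu^{1+\rho(p-2)}\rceil.
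\]
Then $\sum_\nu d_\nu/n_\nu\le1/2$ and
\begin{equation}\label{eq:orders}
d_\nu/n_\nu\asymp b_\nu^{-\rho p}\asymp d_\nu^{-\eta^*}\asymp k_\nu^{-1/2}b_\nu^{-\rho}.
\end{equation}
Independently for all $s\in\mathbb Z$ and $\nu$, an \emph{episode of order $\nu$} starts at $s$ with probability $1/n_\nu$ and covers the times $s,\dots,s+d_\nu-1$. The series $X'$ will be obtained from an independent i.i.d.\ uniform sequence $(\xi_s)$ by changes inside the episodes. Unless one episode covers both $0$ and $\ell$, the variables $(X_s')_{s\ge\ell}$ agree with variables that are independent of $(X_s')_{s\le0}$. Hence
\[
\alpha_1(\ell)\lesssim\sum_{d_\nu>\ell}d_\nu/n_\nu\lesssim\ell^{-\eta^*}.
\]
In both constructions below, the marginal c.d.f.\ $F'$ of $X'$ is continuous, and
\begin{equation}\label{eq:same}
\Pb\{\I(X_s'>1-y)\ne\I(\xi_s>1-y)\}=o(y),\qquad y\to0.
\end{equation}
So Condition~\ref{cond}(i) holds with the limit of the i.i.d.\ case, and $\theta=1$.

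Take $n=n_\nu$ and $b=b_\nu$, and drop the index $\nu$. The number $\Pi_n$ of episodes of order $\nu$ that start in the sample is asymptotically Poisson$(1)$ and independent of $(\xi_s)$. Whp, these episodes are disjoint and lie inside the sample, no other episode of order $\ge\nu$ meets the sample, and all block maxima of $(\xi_s)$ exceed $1-\bar x/b>1-n_{\nu-1}^{-2}$. Let $\hat S_n$ and $\hat S_n'$ be computed from $\xi$ and $X'$. We will show that, for some $c_0>0$,
\begin{equation}\label{eq:claim}
\sqrt k(\hat S_n'-\hat S_n)\ge c_0\Pi_n-o_\Pb(1),\qquad\sqrt k(\hat S_n'-\hat S_n)\I(\Pi_n=0)=o_\Pb(1).
\end{equation}

This suffices. Indeed, suppose that $\sqrt k\{\hat S_n'-\varphi(\vartheta_n)\}$ has a normal limit. By Theorem~\ref{thm:clt}, $\hat S_n$ is asymptotically normal around its own centering. Looking at the event $\Pi_n=0$, we see that the two centerings differ by $O(k^{-1/2})$. Looking at $\Pi_n=j$, we find a constant $C$ such that the limit law gives mass at least $1/(2e\,j!)$ to $[c_0j-C,\infty)$ for every $j$. No normal law does so.

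\emph{Case $\rho\le1$: episodes create exceedances.} In each episode of order $\nu$, select $\lfloor\sqrt{k_\nu}\rfloor$ equally spaced times, with spacing $\asymp b_\nu^{1-\rho}$. Attach to them independent marks that are uniform on $(1-2/b_\nu,1-1/b_\nu)$. Let $X_s'$ be the maximum of $\xi_s$ and of the marks at time $s$.

The probability in \eqref{eq:same} is at most $\sum_{b_\nu>1/y}b_\nu^{-1}k_\nu^{-1/2}=o(y)$. Thus $1-F'(1-y)\lesssim y$, which together with $X'\ge\xi$ gives (iv).

For (ii), note that $F'(X_s')>1-1/m$ implies $X_s'>1-1/m$. So $N_m^{(1)}$ is at most a binomial variable with mean one plus $\sum_{b_\nu>m}C_\nu$, where $C_\nu$ counts the marks of order $\nu$ in $[1,m]$. The number of episodes of order $\nu$ that meet $[1,m]$ is binomial with mean $\lesssim b_\nu^{-\rho p}$, and so has $L^p$-norm $\lesssim b_\nu^{-\rho}$. Each of them contributes $\lesssim1+mb_\nu^{\rho-1}$ marks. Hence $\|C_\nu\|_p\lesssim b_\nu^{-\rho}+m/b_\nu$, and the sum over $b_\nu>m$ is bounded uniformly in $m$.

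Now apply Lemma~\ref{lem:shift} with $X=\xi$. Whp, all marks in the sample have $V_s'>1$, and those of lower order have $V_s'>\bar x$. A proportion $O_\Pb(d/n)$ of the blocks meets an episode of order $\nu$, so that (2) follows from \eqref{eq:orders}. Assumption (3) holds with $\chi(x)=\min\{(x-1)_+,1\}$, by the Glivenko--Cantelli theorem and $\bar x/b\to0$. This proves \eqref{eq:claim} with $c_0=\int f'\chi\dd H$.

\emph{Case $\rho>1$ and $f(x)=x^\lambda$: episodes suppress exceedances.} Put $y_\nu=b_\nu^{\rho/\lambda-1}/2\le1/2$ and $X_s'=\xi_s\prod_\nu(1-y_\nu)$. The product runs over those $\nu$ for which $s$ lies in an episode of order $\nu$ and $\xi_s<1-n_\nu^{-2}$. The probability in \eqref{eq:same} is at most $y\sum_{n_\nu^2>1/y}d_\nu/n_\nu=o(y)$. Moreover, $y/2\le1-F'(1-y)\le y$, which together with $X'\le\xi$ gives (ii).

For (iv), consider one block of length $b=b_\nu$. It meets an episode of higher order, or has $\xi$-maximum below $1-n_{\nu-1}^{-2}$, with probability $\lesssim b^{-p\lambda}$. On this event we use $Z_1\le b$. Otherwise, $Z_1$ is at most its counterpart for $\xi$, plus $by_\nu$ if the block meets an episode of order $\nu$. That event has probability $\lesssim b^{-\rho p}\asymp(by_\nu)^{-p\lambda}$. So (iv) holds.

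To prove \eqref{eq:claim}, note that whp $\max_{s\le n}\xi_s<1-n^{-2}$, and distinguish three kinds of blocks.
\begin{itemize}
\item Blocks that meet no episode of order $\nu$ keep their maxima. Their values $\hat Z_t=O_\Pb(\bar x)$ change by $O_\Pb(\bar xd/n)$, uniformly in $t$. The effect on $\hat S_n$ is $O_\Pb(\bar x^\lambda d/n)=o_\Pb(k^{-1/2})$.
\item The other blocks form a proportion $O_\Pb(d/n)$. Since $f\ge0$, they can decrease $\hat S_n$ by at most $O_\Pb(\bar x^\lambda d/n)$. There are no such blocks if $\Pi_n=0$.
\item Among the latter, a proportion $\gtrsim\Pi_nd/n$ of all blocks lies inside an episode of order $\nu$ and has maximum at most $1-y_\nu$. By the law of large numbers, whp a third of the times lies outside all episodes, so that $\gtrsim ny_\nu$ observations exceed $1-y_\nu$. These blocks therefore have $f(\hat Z_t')\gtrsim(by_\nu)^\lambda\asymp b^\rho$.
\end{itemize}
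By \eqref{eq:orders}, the blocks of the third kind increase $\sqrt k\hat S_n$ by at least $c_0\Pi_n$.
\end{proof}

\section{Auxiliary results for the proof of Theorem~\ref{thm:clt}}\label{sec:aux}

In this section $c=1$. The first lemma uses only Condition~\ref{cond}(ii) and (iii). The other two are stated under the assumptions of Theorem~\ref{thm:clt}.

\begin{lem}\label{lem:counts}
\begin{enumerate}
\item[(a)] Uniformly in $m$, $\E[(N_m^{(x)})^p]\lesssim x$ for $x\le1$, and $\|N_m^{(x)}\|_p\lesssim x$ for $1\le x\le m$.
\item[(b)] For $\eta'<\eta$ and $x\ge1$, $\sup_m\Pb(Z_{1:m}\ge x)\lesssim x^{-\eta'}$ and $\Pb(\max_{t\in\Tc}Z_t\ge x)\lesssim kx^{-\eta'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $x\le1$ and $q=\lfloor1/x\rfloor$, the count $N_{qm}^{(1)}$ dominates a sum of $q$ shifted copies of $N_m^{(x)}$. As $u\mapsto u^p$ is superadditive, $q\E[(N_m^{(x)})^p]\lesssim1$. For $x\ge1$, the count $N_m^{(x)}$ is dominated by a sum of $O(x)$ shifted copies of $N^{(1)}_{\lfloor m/x\rfloor}$.

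(b) Since $\E N_u^{(1)}=1$, the Cauchy--Schwarz inequality gives $\Pb(N_u^{(1)}>0)\ge c_1>0$ for all $u$. We may assume that $x\le m$ and that $x$ is large. Put $u=\lceil m/x\rceil$ and $J=\lceil(\eta/c_1)\log x\rceil\le x/8$. The interval $[1,m]$ contains $J$ stretches of length $u$ that are at least $m/(2J)$ apart. If $Z_{1:m}\ge x$, none of them contains an exceedance of $1-1/u$. Hence
\[
\Pb(Z_{1:m}\ge x)\le(1-c_1)^J+J\alpha_1(\lfloor m/(2J)\rfloor)\lesssim x^{-\eta}(\log x)^{1+\eta}.
\]
For the second claim, note that every block contains one of at most $3k$ fixed stretches of length $\lfloor b/2\rfloor$.
\end{proof}

We will use Lemma~2.1 of \cite{McL75}: if $\alpha$ is the strong mixing coefficient between $\sigma(Y)$ and a $\sigma$-field $\mathcal G$, then
\begin{equation}\label{eq:mcl}
\|\E[Y\mid\mathcal G]-\E Y\|_q\le6\,\alpha^{1/q-1/q'}\|Y\|_{q'},\qquad1\le q\le q'\le\infty.
\end{equation}

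\begin{lem}\label{lem:sums}
There is $\kappa>0$ such that the following holds. Let $r\in[b,n]$ be an integer, $m=\lceil n/r\rceil$, and $\Fc_i=\sigma(U_s:s\le ir)$, which is trivial for $i\le0$. For $i\le m$, let $Y_i$ be a function of $(U_s)_{s>(i-1)r}$ with $\|Y_i\|_p\le A$ and $|Y_i|\le Ar^{\max(\lambda,1)}$. Then
\begin{equation}\label{eq:sum1}
\E\Big|\sum_{i=1}^m(\E[Y_i\mid\Fc_{i-2}]-\E Y_i)\Big|\lesssim A\sqrt m\,r^{-\kappa}.
\end{equation}
If each $Y_i$ is also $\Fc_{i+1}$-measurable, then
\begin{equation}\label{eq:sum2}
\E\Big|\sum_{i=1}^m(Y_i-\E Y_i)\Big|\lesssim\Big(\sum_{i=1}^m\|Y_i\|_2^2\Big)^{1/2}+A\sqrt m\,r^{-\kappa}.
\end{equation}
\end{lem}

\begin{proof}
Let $A=1$. Decreasing $\eta$ if necessary, assume that $\eta^*<\eta<p/(p-2)$. Put
\[
\tau=1+\rho(p-2),\qquad\omega=\eta\tau-\rho p=\tau(\eta-\eta^*)>0,\qquad\kappa=\omega(1/2-1/p).
\]
Let $q\ge2$ be a power of two with $qr\asymp r^\tau$. For $j=2,4,8,\dots$, set
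\[
\Delta_{ij}=\E[Y_i\mid\Fc_{i-j}]-\E[Y_i\mid\Fc_{i-2j}].
\]
The variables $\Delta_{ij}$ and $\Delta_{i'j}$ are orthogonal when $|i-i'|\ge j$. Moreover, $Y_i$ and $\Fc_{i-j}$ are separated by a lag of at least $jr/2$. If $|Y_i|\le M$ for all $i$, then \eqref{eq:mcl} gives
\begin{equation}\label{eq:Delta}
\Big\|\sum_i\Delta_{ij}\Big\|_2\lesssim\sqrt{mj}\,\min\big\{(jr)^{-\eta(1/2-1/p)},\ M(jr)^{-\eta/2}\big\}.
\end{equation}
The first bound grows geometrically along dyadic $j$. Its sum over $j<q$ is thus
\[
\lesssim\sqrt m\,r^{(\tau-1)/2-\eta\tau(1/2-1/p)}=\sqrt m\,r^{-\kappa}.
\]
It remains to bound $\sum_i(\E[Y_i\mid\Fc_{i-q}]-\E Y_i)$.

If $\rho=\max(\lambda,1)$, we may take $M=r^\rho$, and $\eta>\eta^*>1$. The remaining sum equals $\sum_{j\ge q}\sum_i\Delta_{ij}$. By the second bound in \eqref{eq:Delta}, its $L^2$-norm is
\[
\lesssim\sqrt m\,r^{(\tau-1)/2+\rho-\eta\tau/2}=\sqrt m\,r^{-\omega/2}.
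\]

Otherwise $\gamma=2\rho(p-1)$, and $\sqrt m\lesssim r^{\rho(p-1)}$. In this case, we replace $Y_i$ at the outset by $Y_i\I(|Y_i|\le M)$, where $M=r^{\rho+\omega/2}$. This changes the left side of \eqref{eq:sum1} by at most $2mM^{1-p}\lesssim\sqrt m\,r^{-\omega/2}$. By \eqref{eq:mcl} with exponents $1$ and $\infty$, the remaining sum has $L^1$-norm
\[
\lesssim mMr^{-\eta\tau}\lesssim\sqrt m\,r^{\rho p+\omega/2-\eta\tau}=\sqrt m\,r^{-\omega/2}.
\]
This proves \eqref{eq:sum1}. Inequality \eqref{eq:sum2} follows, because the variables $Y_i-\E[Y_i\mid\Fc_{i-2}]$ are orthogonal at lags of three or more.
\end{proof}

\begin{lem}\label{lem:emp}
We have $H_b(J_j)\lesssim\mu_j$. Moreover, the following bounds hold uniformly in $j$.
\begin{enumerate}
\item[(a)] Let $g$ be measurable with $|g|\le1$. Then $\E|\int_{(0,2^j)}g\dd e_n|\lesssim u_j$ and $\E|\int_{J_j}g\dd\beta_n|\lesssim v_j$.
\item[(b)] For finitely many disjoint intervals $I\subset J_j$, we have $\E\{\sum_Ie_n(I)^2\}^{1/2}\lesssim u_j$ and $\E\{\sum_I\beta_n(I)^2\}^{1/2}\lesssim v_j$.
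\item[(c)] If $k_j\ge2$, then $\E\sup_{J_j}|e_n|\lesssim u_j\log k_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:dom} for $j\le0$. For $j>0$, it follows from the bound $\Pb(Z_1\ge2^{j-1})\lesssim2^{-jp\lambda}$, which is implied by (iv).

(a) If $j\le0$ and $k_j<1$, both expectations are at most $2\sqrt k\,2^j\le2\cdot2^{j/2}$. In all other cases, group the summands over time intervals $I_i$ of length $r$ as in \eqref{eq:Y}, and apply \eqref{eq:sum2}.

For $j\le0$, take $r=b2^{-j}$. Then $m\le2k_j$ and $|Y_i|\le2\#\{s\in I_i\cup I_{i+1}:V_s<2^j\}$. So $A\lesssim1$ by Lemma~\ref{lem:counts}(a), and the bound is $\sqrt{m/k}\lesssim2^{j/2}$.

For $j>0$, take $r=b$. In the case of $e_n$, Lemma~\ref{lem:counts}(a) allows $A\lesssim2^j$. In the case of $\beta_n$, we have $|Y_i|\le2$, and Minkowski's inequality gives $\|Y_i\|_q\lesssim2^{-jp\lambda/q}$ for $q\in\{2,p\}$. As $2^j\le2b$, we may take $A\asymp2^{-j\lambda}$. The resulting bound is $2^{-jp\lambda/2}+2^{-j\lambda}b^{-\kappa}\lesssim v_j$.

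(b) For independent random signs $\sigma_I$, Khintchine's inequality gives $(\sum_Ix_I^2)^{1/2}\lesssim\E|\sum_I\sigma_Ix_I|$ for all real $x_I$. Apply (a) to $g=\sum_I\sigma_I\I_I$, conditionally on the signs.

(c) Bisect $J_j$ repeatedly, $\lceil\log_2k_j\rceil$ times. At a point of the finest grid, $e_n$ equals $e_n(2^{j-1})$ plus at most one increment $e_n(I)$ from each generation. By monotonicity of $T_n$, moving off the grid adds at most $|e_n(I)|+\sqrt k|I|\le|e_n(I)|+u_j$, for an interval $I$ of the last generation. By (b), the largest increment of each generation has expectation $\lesssim u_j$.
\end{proof}

\end{document}
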